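\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{myrule}{Rule}
\newtheorem{claim}{Claim}

\newcommand{\TW}{\mathcal{W}_{\leq t}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\sbt}{\mathsf{sb}_t}
\newcommand{\Scan}{\textnormal{\textsc{Scan}}}
\newcommand{\Kill}{\textnormal{\textsc{Kill}}}
\newcommand{\Detach}{\textnormal{\textsc{Detach}}}
\newcommand{\Compile}{\textnormal{\textsc{Compile}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claimend}{\hfill$\lrcorner$\medskip}

\title{Small Decision-DNNFs for Formulas of\\ Bounded Incidence Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Search-based model counters rely on three operations: they branch on a
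variable, they split a formula into parts that share no variable, and they
reuse the result for a formula they have met before. The record of such a
computation is a decision-DNNF. CNF formulas of bounded primal treewidth have
decision-DNNFs of linear size. For formulas of size $n$ and \emph{incidence}
treewidth $t$, the known bound is $n^{O(t)}$, and it has been an open problem
whether the exponent can be made independent of $t$.

We show that it can. Our results are as follows.
\begin{enumerate}
\item[(1)] For every $0<\eps\le 1/2$, a CNF formula of size $n$ and incidence
treewidth at most $t$ has a decision-DNNF with
$2^{(1/\eps)^{O(t)}}n^{1+\eps}$ nodes, which can be computed in time
$2^{(1/\eps)^{O(t)}}n^{2+\eps}$.
\item[(2)] Formulas with a strong backdoor set of bounded size into bounded
incidence treewidth can be compiled in cubic time into decision-DNNFs of size
$O(n^{1+\eps})$.
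\item[(3)] If a single parity constraint is allowed next to the clauses, then
size $n^{\Omega(t)}$ is necessary.
\end{enumerate}
As in the work of Gaspers and Szeider on backdoor sets, an
assignment also removes the clauses it satisfies, and so it can destroy parts
of the incidence graph from the outside. We destroy separators in this way.
The price is that the circuit has to remember where each clause was satisfied.
Our main tool is a recursive procedure that forgets this position by splitting
off a region around it, with regions taken at geometrically increasing depths.

Thus branching, splitting and caching are enough to make model counting
fixed-parameter tractable in the incidence treewidth, although this is known to
fail for ordered and for structured decision-DNNFs.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
There are two established ways of counting the satisfying assignments of a CNF
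formula exactly. The first is \emph{dynamic programming} over a tree
decomposition. It takes linear time if the \emph{incidence graph} of the
formula, which joins each clause to its variables, has bounded treewidth
\cite{FMR08,SS10}. This condition is more general than bounded treewidth of the
\emph{primal graph}, which joins variables that share a clause. In particular,
it allows clauses of any length.

The second way is \emph{search}. One branches on variables, treats
variable-disjoint parts of the reduced formula separately, and keeps the
results in a cache \cite{BDP03}. The trace of such a search is a circuit called
a \emph{decision-DNNF} \cite{HD07}. From this circuit one can read off the
number of models, also with weights or under partial assignments, in a single
pass. Its size is a lower bound on the running time of the search, whatever
heuristics are used \cite{BLRS17}.

How do the two methods compare? For primal treewidth $t$ there are
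decision-DNNFs of size $2^{O(t)}n$, where $n$ is the size of the formula
\cite{OD14}. For incidence treewidth $t$ one obtains $n^{O(t)}$ from the fact
that the pathwidth is $O(t\log n)$. Whether there is a bound of the form
$f(t)\,n^{O(1)}$ is the question behind the work of Cal\`i, Capelli and Razgon
\cite{CCR17} and of Cal\`i and Razgon \cite{CR25}. They gave negative answers
for two restricted kinds of decision-DNNFs. To our knowledge, the general
question has remained open.

\paragraph{Contribution.}
We answer the question positively, with a size that is almost linear in $n$.
Let $\TW$ be the class of CNF formulas of incidence treewidth at most $t$.

\begin{theorem}\label{the:main}
There is an algorithm that, given $t\ge 1$, $0<\eps\le 1/2$, and a formula
$F\in\TW$ of size $n$, computes a decision-DNNF for $F$ with at most
$2^{(1/\eps)^{O(t)}}n^{1+\eps}$ nodes in time
$2^{(1/\eps)^{O(t)}}n^{2+\eps}$.
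\end{theorem}

\noindent
The constants hidden in $O(t)$ are absolute. The algorithm needs no semantic
reasoning: every node of the circuit computes a part of a reduced formula
$F[\tau]$, and every conjunction joins two parts without common variables.

The obstacle is that a separator of the incidence graph may contain clauses.
Dynamic programming guesses on which side such a clause will be satisfied, but
a search can only branch on variables. Here we use the terminology of
Gaspers and Szeider's algorithm for strong backdoor sets \cite{GS13}. Since an
assignment removes satisfied clauses, a piece of the incidence graph can be
killed in two ways: \emph{internally}, by assigning one of its variables, or
\emph{externally}, by assigning a variable that satisfies one of its clauses.
Gaspers and Szeider kill walls in order to reach the class $\TW$. We start in
$\TW$ and kill separators in order to reach a formula that splits. The
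variables of a separator are killed internally and its clauses externally. We
do not need their wall-based search for killers, as the separator is known.

A backdoor set must work for all assignments, and no small set does this for a
long clause. So we branch on the literals of the clause one after another,
until one is true or none is left on the side that we want to split off. There
is only one way to fail, but there are many ways to succeed. For example, $t$
clauses with $m$ literals each give about $m^t$ outcomes. These are different
formulas in general, because the assigned variables also occur in other
clauses.

We therefore make the circuit \emph{forget} where a clause was killed. Right
after the kill we split off a region of the decomposition that contains this
position. The rest of the formula then depends only on which region it was and
on $O(t)$ bits at its boundary. Splitting off the region means killing its own
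boundary clauses, so the procedure is recursive, and during a recursive call we
must remember the regions chosen for the previous clauses. A region $j$ levels
below the current node costs $j+O(t)$ bits. The key is to let these depths grow
geometrically from one clause of the separator to the next. Then the number of
bits remembered during a call is a small fraction of the number of levels by
which the call descends, and all pending calls together store only
$\eps\log n$ bits. A second argument shows that the parts which are split off
take few different values, so that they can be cached.

Combined with the algorithm of \cite{GS13}, Theorem~\ref{the:main} reaches
formulas of unbounded treewidth. We write $\sbt(F)$ for the minimum size of a
strong $\TW$-backdoor set of $F$.

\begin{theorem}\label{the:backdoor}
For all constants $k\ge0$, $t\ge 1$ and $\eps>0$ there is a cubic-time
algorithm that, given a CNF formula $F$ of size $n$, either computes a
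decision-DNNF for $F$ with $O(n^{1+\eps})$ nodes or reports that $\sbt(F)>k$.
\end{theorem}

\noindent
Finally we show that external killing cannot be dispensed with. A parity
constraint is handled by dynamic programming as easily as a clause, but it
stays in the formula until its last variable is assigned. One such constraint
is enough to make Theorem~\ref{the:main} fail. In the incidence graph it counts
as one vertex, adjacent to its variables.

\begin{theorem}\label{the:parity}
There is a constant $\gamma>0$ with the following property. For every
sufficiently large $t$ and infinitely many $m$, there is a conjunction of a
2CNF formula and one parity constraint, with $m+1$ variables and incidence
treewidth at most $t$, all of whose decision-DNNFs have at least $m^{\gamma t}$
nodes.
\end{theorem}

\noindent
In the language of parameterized complexity, Theorem~\ref{the:main} with
$\eps=1/2$ says that compilation into decision-DNNF is fixed-parameter
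tractable in the incidence treewidth, with a doubly exponential dependence on
the parameter. For fixed $t$, letting $\eps$ tend to $0$ slowly gives size
$n^{1+o(1)}$. These are statements about what search can achieve with a
suitable branching order. They do not speed up dynamic programming.

\paragraph{Related work.}
The closest results are those of \cite{CCR17,CR25}. They show that the exponent
must grow with the incidence treewidth if the decision-DNNF has to follow a
fixed variable order, or has to be structured by a fixed tree on the variables.
On the positive side, \cite{CR25} gives small decision-DNNFs for formulas that
have bounded primal treewidth after the removal of a bounded number of clauses.
We put no bound on the number of long clauses. If disjunctions of mutually
exclusive subcircuits are allowed in place of decisions, then small circuits
for $\TW$ are known \cite{BCMS15}. Capelli \cite{Cap17} obtained decision-DNNFs
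of polynomial size for $\beta$-acyclic formulas, a class that is incomparable
with $\TW$.

Two of our ingredients are standard: branching through a long clause literal by
literal, and the left-to-right sweep that compiles formulas of small pathwidth.
Theorem~\ref{the:parity} rests on a lower bound of Razgon \cite{Raz16}, and
adding long constraints in order to obstruct conjunction nodes is also the
approach of \cite{CCR17}.

Backdoors that alternate between branching and splitting, without caching, were
introduced by M\"ahlmann et al.\ \cite{MSV21} and developed by Dreier et al.\
\cite{DOS22}. For recent algorithms that find backdoor sets into $\TW$, see
\cite{BMSS26,DGGSW26}.

\section{Preliminaries}

\paragraph{Graphs.}
A \emph{tree decomposition} of a graph is a tree whose nodes carry sets of
vertices, called \emph{bags}, such that every edge lies within some bag and,
for every vertex, the nodes whose bags contain it form a nonempty subtree. Its
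\emph{width} is one less than the size of a largest bag, and the
\emph{treewidth} of the graph is the least possible width. In a rooted tree,
the nodes \emph{below} $u$ are $u$ and its descendants. Logarithms are binary.

\paragraph{CNF formulas and backdoors.}
A \emph{clause} is a set of literals over distinct variables, and a \emph{CNF
formula} $F$ is a set of clauses. Its \emph{incidence graph} $\inc(F)$ has the
variables and clauses as vertices, and joins each clause to its variables. The
\emph{size} of $F$ is the number of vertices plus the number of edges of
$\inc(F)$. For a partial assignment $\tau$, we get $F[\tau]$ by deleting the
satisfied clauses and the false literals. A set $B$ of variables is a
\emph{strong $\TW$-backdoor set} if $F[\tau]\in\TW$ for all
$\tau:B\to\{0,1\}$.

\begin{theorem}[\cite{GS13}]\label{the:gs}
For constants $k$ and $t$ one can, in cubic time, find a strong $\TW$-backdoor
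set of size at most $2^k$ of a given CNF formula $F$ or report that
$\sbt(F)>k$.
\end{theorem}

\paragraph{Decision-DNNFs.}
A \emph{decision-DNNF} is a directed acyclic graph with one root and three
kinds of nodes. Let $\var(v)$ be the set of variables that label nodes
reachable from $v$, including $v$.
\begin{itemize}
\item A \emph{sink} is labeled $0$ or $1$ and computes this constant.
\item A \emph{decision node} is labeled with a variable $x$ and has children
$v_0,v_1$ with $x\notin\var(v_0)\cup\var(v_1)$. It computes
$(\neg x\wedge v_0)\vee(x\wedge v_1)$.
\item A \emph{conjunction node} has children $v_0,v_1$ with
$\var(v_0)\cap\var(v_1)=\emptyset$. It computes $v_0\wedge v_1$.
\end{itemize}
It is a decision-DNNF \emph{for $F$} if its root is equivalent to $F$.

\paragraph{Occurrence trees.}
An \emph{occurrence} of $F$ is a pair $(c,\ell)$ of a clause $c$ and a literal
$\ell\in c$. We also call it an occurrence of $c$ and of the variable of
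$\ell$. Formulas with an empty clause or with fewer than two occurrences are
trivial to compile, and we exclude them from now on.

An \emph{occurrence tree} of $F$ is an ordered rooted tree in which every inner
node has two children and whose leaves are the occurrences of $F$. For a node
$u$, let $L(u)$ be the set of leaves below $u$, and let $h(u)$ be the height of
$u$. A variable or clause is \emph{interior} to $u$ if all its occurrences are
in $L(u)$. It is on the \emph{boundary} of $u$ if it has occurrences both
inside and outside $L(u)$. We write $X_u$ for the set of boundary variables and
$C_u$ for the set of boundary clauses. The \emph{width} of the tree is
$\max_u(|X_u|+|C_u|)$. Note that
\begin{equation}\label{eq:inherit}
\text{if $z$ is below $u$ and $c\in C_u$ has an occurrence in $L(z)$, then
$c\in C_z$.}
\end{equation}
For an inner node $u$ and $j\ge1$, the \emph{layer} $D(u,j)$ consists of the
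descendants of $u$ at distance $j$ and the leaves below $u$ at distance less
than $j$. It has at most $2^j$ nodes, and their leaf sets partition $L(u)$. If
$j\le j'$, then every node of $D(u,j')$ is below a node of $D(u,j)$.

\begin{lemma}\label{lem:tree}
There is an absolute constant $\alpha\ge1$ such that, for $F\in\TW$ of size
$n$, an occurrence tree of width at most $3t+3$ and height at most
$\alpha\log n$ can be computed in time $2^{O(t^3)}n$.
\end{lemma}
\begin{proof}
Within this time one can compute a tree decomposition of $\inc(F)$ of width at
most $t$ \cite{Bod96} and turn it into a rooted binary one of width at most
$3t+2$ and height $O(\log n)$ \cite{BH98}. Assign every occurrence to a node
whose bag contains its clause and its variable. To each node attach a balanced
binary tree whose leaves are the occurrences assigned to it, and replace a node
that now has three children by two nodes. All new nodes inherit the bag of the
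node they come from. We still have a tree decomposition of height $O(\log n)$.
A variable or clause with occurrences both below $u$ and elsewhere belongs to
the bag of $u$, which has at most $3t+3$ elements. It remains to delete the
subtrees without occurrences and to suppress the nodes with one child.
\end{proof}

\section{The algorithm}

We first describe the algorithm and derive Theorems~\ref{the:main}
and~\ref{the:backdoor} from two lemmas, which are proved in
Subsections~\ref{sec:one} and~\ref{sec:few}. Subsection~\ref{sec:parity}
contains the lower bound.

Fix an occurrence tree of $F$ of width at most $w\ge1$ and height $H$, and a
number $0<\delta\le1$. We set
\begin{align*}
b&:=\lceil 4/\delta\rceil+1,\\
j_r&:=2w\,b^{r+1}\quad(0\le r\le w), & J&:=j_w,\\
N_0&:=1,\qquad N_{r+1}:=2^{j_r+2w}N_r\quad(0\le r\le w), & N&:=N_{w+1}.
\end{align*}
The numbers $j_r$ are the depths of the regions, and $N_r$ will bound the
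number of situations that arise before the $r$th boundary clause is treated.
For $r\le w$ we have
$\log N_r\le 2\sum_{s<r}j_s\le 2j_r/(b-1)\le\delta j_r/2$ and
$\delta j_r/2\ge 4b^r\ge r+2$. Hence
\begin{equation}\label{eq:budget}
\sum_{r=0}^{w}N_r\,2^{-\delta j_r}\le\frac12
\qquad\text{and}\qquad N\le 2^{3J}.
\end{equation}

\begin{definition}
A \emph{remainder} consists of a set of clauses of $F$ and a set of occurrences
of these clauses. They are called \emph{live}, and all other clauses and
occurrences are \emph{dead}. The remainder stands for the CNF formula that has,
for every live clause, the disjunction of its live occurrences.
\end{definition}

\noindent
We identify $F$ with the remainder in which everything is live. There are two
operations on remainders.
\begin{description}
\item[Branching] on a variable $x$ that has a live occurrence yields one
remainder for each value of $x$. Every clause in which a live occurrence
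becomes true dies together with its occurrences, and the other occurrences of
$x$ die as well.
\item[Splitting] at an inner node $u$ is \emph{permitted} if no clause of $C_u$
and no variable of $X_u$ has a live occurrence in $L(u)$. The \emph{inner part}
consists of the live clauses interior to $u$ and the live occurrences in
$L(u)$. The \emph{outer part} consists of all other live clauses and
occurrences. The two parts have no variable in common, and their conjunction is
the original remainder.
\end{description}
The algorithm consists of four mutually recursive rules. The first three act on
the current remainder.

\begin{myrule}[$\Scan(u,c,j)$]
Go through the nodes $z\in D(u,j)$ from left to right. Whenever $c$ has a live
occurrence in $L(z)$, call $\Kill(z,c)$.
\end{myrule}

\begin{myrule}[$\Kill(u,c)$]
If $u$ is a leaf, branch on its variable. Otherwise call $\Scan(u,c,j_0)$, and
if $c$ is dead afterwards, call $\Detach(u)$.
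\end{myrule}

\begin{myrule}[$\Detach(u)$]
If $u$ is a leaf, branch on its variable. Otherwise let $c_1,\dots,c_m$ be the
clauses of $C_u$ in a fixed order, and do the following.
\begin{enumerate}
\item[(i)] For $r=1,\dots,m$, call $\Scan(u,c_r,j_r)$.
\item[(ii)] Go through $X_u$ in a fixed order, and branch on each variable that
still has a live occurrence in $L(u)$.
\item[(iii)] Split at $u$, call $\Compile(u,\Psi)$ for the inner part $\Psi$,
and continue with the outer part.
\end{enumerate}
\end{myrule}

\begin{myrule}[$\Compile(u,\Phi)$]
Start with the remainder $\Phi$. For each $z\in D(u,J)$, from left to right,
first call $\Detach(z)$ if $L(z)$ contains a live occurrence, and then stop at
the sink $0$ if some live clause has no live occurrence. After the last $z$,
stop at the sink $1$.
\end{myrule}

\noindent
The initial call is $\Compile(u_0,F)$ for the root $u_0$. In every call
$\Compile(u,\Phi)$, the node $u$ is an inner node and all live clauses are
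interior to $u$. By \eqref{eq:inherit}, in every call $\Scan(u,c,j)$ or
$\Kill(u,c)$ we have $c\in C_u$. The recursion terminates because the calls
made by $\Scan$ and $\Compile$ are on proper descendants.

The rules build a circuit as follows. A branching creates a decision node with
two open arcs, labeled with the two new remainders. A split creates a
conjunction node with one arc to the circuit returned by $\Compile$ and one
open arc, labeled with the outer part. The computation continues from every
open arc. Each call starts from a single remainder, and the distinct remainders
with which it returns are its \emph{outcomes}. Work is shared in two ways.
\begin{itemize}
\item Within one call, open arcs that are at the same point of the rule and
carry the same remainder are \emph{bundled}: the next step is performed only
once for all of them.
\item Calls of $\Compile$ are \emph{cached}: if a pair $(u,\Phi)$ has occurred
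before, its circuit is reused.
\end{itemize}

\begin{lemma}\label{lem:one}
All splits are permitted, and $\Compile(u,\Phi)$ returns a decision-DNNF for
$\Phi$. Not counting the two sinks and nested calls of $\Compile$, it creates
at most $3^{wJ}\,2^{w+3}N\,|L(u)|\,2^{\delta H}$ nodes.
\end{lemma}

\begin{lemma}\label{lem:few}
For each inner node $u$, the algorithm calls $\Compile(u,\Phi)$ for at most
$(w+1)\,8^w N$ different remainders $\Phi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Take the tree of Lemma~\ref{lem:tree}, so that $w=3t+3$ and
$H\le\alpha\log n$, and let $\delta=\eps/(2\alpha)$. Each leaf is below at most
$H$ inner nodes, so $\sum_u|L(u)|\le nH$, where $u$ ranges over the inner
nodes. By Lemmas~\ref{lem:one} and~\ref{lem:few} and by \eqref{eq:budget}, the
initial call returns a decision-DNNF for $F$ with at most
\[
2^{O(wJ)}\cdot nH\cdot 2^{\delta H}
\]
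nodes. Here $2^{\delta H}\le n^{\eps/2}$, $H^2=O(n^{\eps/2}/\eps^2)$, and
$wJ=2w^2b^{w+1}=(1/\eps)^{O(t)}$. This gives the bound on the size.

For the running time, charge each call of $\Kill$ or $\Detach$ to the first
node created during it. Every such call creates a node, and a node is charged
$O(H)$ times. The counts in Subsection~\ref{sec:one} show that every call
performs $2^{O(wJ)}$ steps, apart from nested calls of $\Kill$, $\Detach$ and
$\Compile$. A remainder is a string of at most $n$ bits. So each step takes
time $O(n)$ if bundles and cached calls are stored in tries. The total time is
$2^{O(wJ)}n^2H^2\,2^{\delta H}$, plus the time for Lemma~\ref{lem:tree}, and
this is within the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:backdoor}]
We may assume $\eps\le1/2$. Run the algorithm of Theorem~\ref{the:gs}. If it
returns a backdoor set $B$, build a complete decision tree on $B$. At the leaf
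for an assignment $\tau$, attach the decision-DNNF for $F[\tau]$ given by
Theorem~\ref{the:main}, which contains no variable of $B$. The number of leaves
is at most $2^{2^k}$, and each of them takes time $O(n^{2+\eps})$.
\end{proof}

\subsection{One compilation creates few nodes}\label{sec:one}

Here we prove Lemma~\ref{lem:one}. When we speak of the operations of a call,
we never include those of nested calls of $\Compile$. We begin with the reason
why a region can be forgotten.

\begin{lemma}\label{lem:forget}
Let $y_1,\dots,y_p$ be nodes with pairwise disjoint leaf sets, let $Y$ be the
union of these sets, and let $\Phi$ be a remainder. Consider sequences of
operations that start from $\Phi$, where each operation either assigns a
variable with an occurrence in $Y$ or passes to the outer part of a split at a
node below some $y_i$. These sequences reach at most $3^{wp}$ remainders in
which all occurrences in $Y$ and all clauses interior to some $y_i$ are dead.
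\end{lemma}
\begin{proof}
For such a sequence, record for each boundary variable of each $y_i$ whether it
was set to $0$, set to $1$, or not assigned. Record for each boundary clause of
each $y_i$ whether it is live at the end. There are at most $3^{wp}$ records.
We show that the record determines the final remainder.

An assigned variable that has an occurrence outside $Y$ is on the boundary of
some $y_i$, so its value is recorded. A clause with an occurrence in $Y$ is
either interior to some $y_i$, and then it is dead, or its state is recorded. A
clause with no occurrence in $Y$ is not affected by the splits. It is live at
the end if and only if it was live in $\Phi$ and none of its live occurrences
was made true, which the record tells us. Finally, an occurrence outside $Y$ is
live at the end if and only if it was live in $\Phi$, its clause is live at the
end, and its variable was not assigned.
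\end{proof}

\noindent
We call a node $u$ \emph{exhausted} if $L(u)$ contains no live occurrence.

\begin{lemma}\label{lem:calls}
The calls made by the algorithm have the following properties.
\begin{enumerate}
\item[(a)] A call of $\Scan$, $\Kill$ or $\Detach$ on $u$ branches only on
variables with an occurrence in $L(u)$. Its splits are at nodes below $u$ and
are permitted.
\item[(b)] $\Scan(u,c,j)$ calls $\Kill$ at most once for each $z\in D(u,j)$ and
has at most $2^{j+2w}$ outcomes. In none of them does $c$ have a live
occurrence in $L(u)$.
\item[(c)] $\Detach(u)$ has at most $3^w$ outcomes, and $u$ is exhausted in all
of them.
\item[(d)] $\Kill(u,c)$ has exactly one outcome in which $c$ is live, called
\emph{failure}. It is reached only by setting the live occurrences of $c$ in
$L(u)$ to false, with no other operation. There are at most $3^w$ further
outcomes, and $u$ is exhausted in all of them.
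\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $h(u)$. The rules $\Kill$ and $\Detach$ are called on a
leaf only if it is live, and then the statements are clear. Let $u$ be an inner
node.

Consider $\Scan(u,c,j)$. By (d) for the nodes of $D(u,j)$, there is at any
point at most one remainder in which $c$ is live, and only this remainder can
cause a further call of $\Kill$. Hence there is at most one call for each $z$,
and there are at most $1+2^j3^w\le 2^{j+2w}$ outcomes. In each of them, either
$c$ is dead, or all calls failed and the live occurrences of $c$ in $L(u)$ were
set to false. This proves (b), and also the statement on failure in (d).

By (b), after Step~(i) of $\Detach(u)$ no clause of $C_u$ has a live occurrence
in $L(u)$. After Step~(ii), no variable of $X_u$ has one. So the split at $u$
is permitted, and (a) follows by induction. In the outer part, all occurrences
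in $L(u)$ and all clauses interior to $u$ are dead. Every outcome of
$\Detach(u)$, and every outcome of $\Kill(u,c)$ other than failure, is such an
outer part. By (a) we can apply Lemma~\ref{lem:forget} with $p=1$ to the
remainder with which the respective call started. This proves (c) and the rest
of (d).
\end{proof}

\noindent
The bound in (d) does not depend on the number of positions at which $c$ can be
satisfied. The next lemma shows that the geometric choice of the depths pays
for this.

\begin{lemma}\label{lem:size}
Let $K:=2^{w+3}N$. A call of $\Kill$ or $\Detach$ on $u$ creates at most
$K\,|L(u)|\,2^{\delta h(u)}$ nodes, and it performs at most $2^wN$ splits at
$u$.
\end{lemma}
\begin{proof}
Again we use induction on $h(u)$. For a leaf, one node is created. Let $u$ be
an inner node. Give the number $0$ to the scan in $\Kill(u,c)$, and the number
$r$ to the $r$th scan in $\Detach(u)$. By Lemma~\ref{lem:calls}(b) and
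induction on $r$, scan number $r$ is called at most $N_r$ times in total, and
Step~(ii) is entered at most $N$ times. So Step~(ii) creates at most $2^wN$
nodes, and Step~(iii) is performed at most $2^wN$ times.

One call of scan number $r$ calls $\Kill$ at most once for each
$z\in D(u,j_r)$. If $z$ is a leaf, this creates one node. Otherwise
$h(z)\le h(u)-j_r$, and the induction hypothesis applies. The leaf sets of the
nodes $z$ partition $L(u)$, so the scan creates at most
$|L(u)|\,(1+K\,2^{\delta(h(u)-j_r)})$ nodes. By \eqref{eq:budget}, the total is
at most
\[
2^{w+1}N+|L(u)|\sum_{r=0}^{w}N_r
+K\,|L(u)|\,2^{\delta h(u)}\sum_{r=0}^{w}N_r2^{-\delta j_r}
\;\le\;\frac K2\,|L(u)|+\frac K2\,|L(u)|\,2^{\delta h(u)},
\]
where we used $2^{w+1}N+(w+1)N\le K/2$. This is at most the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
All splits are permitted by Lemma~\ref{lem:calls}(a). We claim that an open arc
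with label $\Psi$ ends up pointing to a node that computes $\Psi$ and uses only
variables with a live occurrence in $\Psi$. An arc is sent to the sink $0$ only
if $\Psi$ has an empty clause. When it is sent to the sink $1$, the node $u$ is
exhausted and every live clause has a live occurrence, so there is no live
clause. For decision nodes and conjunction nodes the claim follows from the
definitions of branching and splitting, by induction from the sinks upwards;
for the inner parts we use induction on $h(u)$. Hence we obtain a decision-DNNF
for $\Phi$.

Let $z\in D(u,J)$. The leaves below $u$ that lie to the left of $L(z)$ form the
disjoint union of $L(y_1),\dots,L(y_p)$, where the $y_i$ are the left siblings
of the nodes on the path from $u$ to $z$, with $u$ excluded. Thus $p\le J$.
When the loop of $\Compile$ arrives at $z$, all $y_i$ are exhausted. No clause
interior to some $y_i$ is live, since otherwise we would have stopped at the
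sink $0$. By Lemmas~\ref{lem:forget} and~\ref{lem:calls}(a), at most $3^{wJ}$
remainders arrive at $z$, and because of bundling, $\Detach(z)$ is called at
most $3^{wJ}$ times. Summing the bound of Lemma~\ref{lem:size} over all $z$
completes the proof.
\end{proof}

\subsection{Few remainders are compiled}\label{sec:few}

We now prove Lemma~\ref{lem:few}. The point is that a call on a node $u$ always
finds the subtree of $u$ in one of few states, regardless of how much has
happened elsewhere.

A \emph{run} follows the rules from the initial call, choosing one value at
each branching and one part at each split. If it chooses the inner part, it
continues in the call of $\Compile$ and does not return. Bundling and caching
only identify computations that would proceed in the same way. Therefore every
call made by the algorithm occurs, with the same remainder, in some run.

At a given moment of a run, let $\tau$ be the assignment made so far. Both
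operations preserve the following invariant:
\begin{equation}\label{eq:invariant}
\parbox{0.85\textwidth}{no live clause has a literal that is true under $\tau$,
and an occurrence of a live clause is live if and only if its variable is
unassigned.}
\end{equation}
The \emph{view} of a remainder at $u$ consists of the live occurrences in
$L(u)$ and of those live clauses that have an occurrence, live or dead, in
$L(u)$.

\begin{claim}\label{cl:view}
Let $u$ be an inner node. The set of inner parts of the splits at $u$ that are
performed by a call $\Kill(u,c)$ depends only on $c$ and on the view at $u$
when the call starts. For a call $\Detach(u)$ it depends only on this view.
\end{claim}
\noindent
Every test made during the call can be answered from the view. By
\eqref{eq:invariant}, branching on a variable kills exactly those live clauses
of $F$ that contain the literal made true. So the view after a branching
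depends only on the view before it and on the assignment. Likewise, the view
after a split at a node below $u$ depends only on the view before it. Finally,
the inner part of a split at $u$ can be read off the view. \claimend

\begin{definition}
At a given moment of a run, a node $z$ is \emph{clean} if
\begin{enumerate}
\item[(C1)] no split has been made at a node below $z$, the run has chosen the
inner part of every split at an ancestor of $z$, and it has chosen the outer
part of every other split; and
\item[(C2)] every assigned variable that is interior to $z$ occurs in a clause
of $C_z$ all of whose occurrences in $L(z)$ are false under $\tau$.
\end{enumerate}
\end{definition}

\begin{claim}\label{cl:count}
Over all runs and all moments at which $z$ is clean, there are at most $4^w$
different views at $z$.
\end{claim}
\noindent
Record for each variable of $X_z$ its value or the fact that it is unassigned.
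Record for each clause of $C_z$ whether it is live, and whether all its
occurrences in $L(z)$ are false. There are at most $4^w$ records. By (C2), a
variable interior to $z$ is assigned exactly if it occurs in a clause with the
last property, and then its value falsifies that occurrence. So the record
determines $\tau$ on all variables with an occurrence in $L(z)$. By (C1), a
clause interior to $z$ has not been lost in a split, so it is live exactly if
$\tau$ does not satisfy it. The live occurrences in $L(z)$ are then given by
\eqref{eq:invariant}. \claimend

\begin{claim}\label{cl:clean}
A node $z$ is clean whenever a run calls $\Kill$ on $z$, and whenever it calls
$\Detach(z)$ from $\Compile$.
\end{claim}
\noindent
Call a layer \emph{good} if each of its nodes is clean or exhausted. We make
three observations.
\begin{enumerate}
\item[(1)] \emph{If $u$ is clean, then all layers $D(u,j)$ are good. If
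$D(u,j)$ is good and $j'\ge j$, then $D(u,j')$ is good.}

Descendants of an exhausted node are exhausted. Descendants of a clean node are
clean: (C1) is immediate, and (C2) follows from \eqref{eq:inherit}.

\item[(2)] \emph{Suppose $D(u,j)$ is good, and the run calls $\Kill$ or
$\Detach$ on a node $z\in D(u,j)$ that is not exhausted. Then $z$ is clean at
this moment, and if the run returns from the call, $D(u,j)$ is good again.}

The first statement is clear. A run that returns has chosen the outer part of
every split during the call. By Lemma~\ref{lem:calls}(a), these splits are
below $z$, and no variable assigned during the call is interior to another node
of the layer. So the other nodes stay clean or exhausted. By
Lemma~\ref{lem:calls}(c) and~(d), the node $z$ is now exhausted, unless the
call was a failure of $\Kill(z,c)$. In that case no split was made, all newly
assigned variables occur in $c\in C_z$, and by \eqref{eq:invariant} all
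occurrences of $c$ in $L(z)$ are false. So $z$ is still clean.

\item[(3)] \emph{A good layer $D(u,j)$ stays good during Step~(ii) of
$\Detach(u)$, and when the run passes to the inner part in Step~(iii).}

The variables of $X_u$ are not interior to any node below $u$, and $u$ is a
proper ancestor of all nodes in the layer.
\end{enumerate}
At the start of a run the root is clean. By (1) and (2), its layer at depth $J$
is good throughout the initial call of $\Compile$, and the calls made there
satisfy the claim. Now suppose that a call of $\Kill$ or $\Detach$ starts on a
clean inner node $u$. Since $j_0\le j_1\le\dots\le j_w$, observations (1) and
(2) show that $D(u,j_r)$ is good throughout scan number $r$. Hence all calls
made by these scans satisfy the claim. If the run goes on to
$\Compile(u,\Psi)$, then $D(u,J)$ is good at that moment by (1) and (3). It
stays good by (2), so the calls made there satisfy the claim as well. The claim
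follows by induction on the nesting depth of the calls. \claimend

\begin{proof}[Proof of Lemma~\ref{lem:few}]
The root is compiled only once. For any other inner node $u$, the argument of
$\Compile$ is the inner part of a split at $u$. This split is performed during
a call $\Kill(u,c)$ with $c\in C_u$, or during a call $\Detach(u)$ made by
$\Compile$. These are at most $w+1$ kinds of calls. By Claims~\ref{cl:count}
and~\ref{cl:clean}, such a call starts with one of at most $4^w$ views at $u$.
By Claim~\ref{cl:view}, the kind and the view determine the set of inner parts,
and by Lemma~\ref{lem:size} this set has at most $2^wN$ elements. The product
of the three numbers is $(w+1)\,8^wN$.
\end{proof}

\subsection{The formula has a parity constraint}\label{sec:parity}

It remains to prove Theorem~\ref{the:parity}. A \emph{nondeterministic
read-once branching program} is like a decision-DNNF without conjunction nodes,
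except that it may also have unlabeled nodes, which compute the disjunction of
their children. A CNF formula is \emph{monotone} if all its literals are
positive.

\begin{theorem}[\cite{Raz16}]\label{the:razgon}
There is a constant $\beta>0$ such that, for every sufficiently large $k$ and
infinitely many $m$, some monotone 2CNF formula with $m$ variables and primal
treewidth at most $k$ requires nondeterministic read-once branching programs of
size at least $m^{\beta k}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{the:parity}]
Let $G$ be such a formula for $k=t-2$, with variables $x_1,\dots,x_m$. Take a
new variable $y$ and let
\[
f:=G\wedge(x_1\oplus\dots\oplus x_m\oplus y=0).
\]
The incidence treewidth of $G$ is at most $k+1$, so that of $f$ is at most $t$.
Consider a decision-DNNF for $f$ with $s$ nodes. We may assume that every node
is reachable from the root and that every node other than the sink $0$ is
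satisfiable. By a model of a node $v$ we mean a satisfying assignment to
$\var(v)$.

We claim that each conjunction node $v$ has a child with exactly one model.
Choose a path from the root to $v$. Assign the variables of its decision nodes
according to the path, and for each conjunction node before $v$, fix a model of
the child that is not on the path. These assignments concern pairwise disjoint
sets of variables, all disjoint from $\var(v)$. Assign the other variables
outside $\var(v)$ arbitrarily. Under the resulting assignment, $f$ becomes the
function of $v$. So the number of ones has the same parity in all models of
$v$. Since the children of $v$ have disjoint variables, the same holds for each
child.

Suppose both children have at least two models. Then each has a model that
contains a zero. Combine these two models and change one zero of each to a one.
The monotone formula $G$ and the parity constraint remain satisfied, so we get
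a model of $v$. It restricts to a model of the first child with the wrong
parity. This contradiction proves the claim.

Now replace each conjunction node by a path of at most $m+1$ decision nodes
that tests for the unique model of one child and then leads to the other child.
Failing tests lead to the sink $0$. No variable is read twice on any path of
the new circuit, and it still computes $f$. Removing the labels from the nodes
that test $y$ gives a nondeterministic read-once branching program for
$\exists y\,f$, which is equivalent to $G$. Its size is $O(ms)$. By
Theorem~\ref{the:razgon}, we have $s\ge m^{\beta t/2}$ when $t$ and $m$ are
large enough.
\end{proof}

\section{Conclusion}

We have shown that formulas of bounded incidence treewidth, and more generally
formulas with a small strong backdoor set into this class, have decision-DNNFs
of almost linear size. The construction kills the clauses of a separator
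externally and then forgets where it did so. Theorem~\ref{the:parity} shows
that it depends on a property of clauses that parity constraints lack.

Does every formula of bounded incidence treewidth have a decision-DNNF of
linear size, as is the case for primal treewidth? It would also be interesting
to know which types of constraints can take the place of clauses in
Theorem~\ref{the:main}. In another direction, model counting is
fixed-parameter tractable in the clique-width of the signed incidence graph
\cite{FMR08}, and we do not know whether branching, splitting and caching
suffice for this more general parameter.

{\small
\begin{thebibliography}{99}

\bibitem{BDP03}
F.~Bacchus, S.~Dalmao, and T.~Pitassi.
Algorithms and complexity results for \#SAT and Bayesian inference.
In \emph{Proc.\ FOCS 2003}, pages 340--351.

\bibitem{BLRS17}
P.~Beame, J.~Li, S.~Roy, and D.~Suciu.
Exact model counting of query expressions: limitations of propositional
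methods.
\emph{ACM Trans.\ Database Syst.}, 42(1), 2017.

\bibitem{BMSS26}
O.~Bilyk, A.~Munduzbaev, R.~Sharma, and M.~Siam.
Strong backdoor to forests is FPT: tight linear-time FPT for essentially
general SAT.
arXiv:2611.12321, 2026.

\bibitem{Bod96}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J. Comput.}, 25(6):1305--1317, 1996.

\bibitem{BH98}
H.~L. Bodlaender and T.~Hagerup.
Parallel algorithms with optimal speedup for bounded treewidth.
\emph{SIAM J. Comput.}, 27(6):1725--1746, 1998.

\bibitem{BCMS15}
S.~Bova, F.~Capelli, S.~Mengel, and F.~Slivovsky.
On compiling CNFs into structured deterministic DNNFs.
In \emph{Proc.\ SAT 2015}.

\bibitem{CCR17}
A.~Cal\`i, F.~Capelli, and I.~Razgon.
Non-FPT lower bounds for structural restrictions of decision DNNF.
arXiv:1708.07767, 2017.

\bibitem{CR25}
A.~Cal\`i and I.~Razgon.
On complexity of restricted fragments of Decision DNNF.
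arXiv:2501.03710, 2025.

\bibitem{Cap17}
F.~Capelli.
Understanding the complexity of \#SAT using knowledge compilation.
In \emph{Proc.\ LICS 2017}.

\bibitem{DGGSW26}
J.~Dreier, R.~Ganian, M.~Gr\"undel, R.~Sharma, and S.~Wietheger.
Solving SAT via treewidth backdoors in linear time: beyond sparsity.
arXiv:2610.18540, 2026.

\bibitem{DOS22}
J.~Dreier, S.~Ordyniak, and S.~Szeider.
SAT backdoors: depth beats size.
arXiv:2202.08326, 2022.

\bibitem{FMR08}
E.~Fischer, J.~A. Makowsky, and E.~V. Ravve.
Counting truth assignments of formulas of bounded tree-width or clique-width.
\emph{Discrete Appl.\ Math.}, 156(4):511--529, 2008.

\bibitem{GS13}
S.~Gaspers and S.~Szeider.
Strong backdoors to bounded treewidth SAT.
In \emph{Proc.\ FOCS 2013}. arXiv:1204.6233.

\bibitem{HD07}
J.~Huang and A.~Darwiche.
The language of search.
\emph{J. Artif.\ Intell.\ Res.}, 29:191--219, 2007.

\bibitem{MSV21}
N.~M\"ahlmann, S.~Siebertz, and A.~Vigny.
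Recursive backdoors for SAT.
In \emph{Proc.\ MFCS 2021}. arXiv:2102.04707.

\bibitem{OD14}
U.~Oztok and A.~Darwiche.
On compiling CNF into decision-DNNF.
In \emph{Proc.\ CP 2014}.

\bibitem{Raz16}
I.~Razgon.
On the read-once property of branching programs and CNFs of bounded treewidth.
\emph{Algorithmica}, 75(2):277--294, 2016.

\bibitem{SS10}
M.~Samer and S.~Szeider.
Algorithms for propositional model counting.
\emph{J. Discrete Algorithms}, 8(1):50--64, 2010.

\end{thebibliography}
}

\end{document}
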